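\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\DeclareMathOperator{\Bun}{\mathcal{B}\mathit{un}}
\DeclareMathOperator{\Nil}{\mathcal{N}\mathit{il}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rmH}{H}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bbP}{\mathbb{P}}
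\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}

\begin{document}

\title[Essential dimension over singular and pointless curves]
{On the essential dimension of vector bundles over singular and pointless curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Biswas, Dhillon and Hoffmann proved the genericity property, and an upper bound, for the essential dimension
  of the stack of vector bundles over a smooth projective curve of genus $g \geq 2$ with a rational point.
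  We remove both the smoothness and the rational point. For every geometrically integral or semistable curve of
  arithmetic genus $g \geq 2$, over any field, the essential dimension in rank $r$ equals $(g-1)r^2+1$ plus the
  canonical dimension of the generic Brauer class. The key result is that each vector bundle descends,
  up to a twist by a single Brauer class, to a field of transcendence degree at most $(g-1)r^2+1$.
  We deduce the corresponding formula for the universal stack of vector bundles over the moduli stack of
  complex curves of genus at least three.
\end{abstract}

\maketitle

\section{Introduction}
Essential dimension, which goes back to Buhler and Reichstein \cite{br}, measures how many parameters a field of
definition of an algebraic object must have; see \cite{merkurjev} for a survey. An integral moduli stack
has the \emph{genericity property} if no object needs more parameters than the generic objects do. This
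property was established for smooth Deligne-Mumford stacks in \cite{brv}, and in the presence of reductive
automorphism groups in \cite{rv}. It often fails when the automorphism groups are not reductive,
for instance for quiver representations \cite{scavia}.

Let $C$ be a smooth projective curve of genus $g \geq 2$ over a field $k$, with $C(k) \neq \emptyset$.
Improving on \cite{dl} and \cite{bdl}, Biswas, Dhillon and Hoffmann \cite[Theorem 7.3]{bdh} showed that the stack
$\Bun_{C,r,d}$ of vector bundles of rank $r$ and degree $d$ has the genericity property, and that
\begin{equation} \label{eq:bdh}
  \ed_k( \Bun_{C,r,d}) \leq (g-1)r^2 + 1 + \sum_{p|h} (p^{v_p(h)} - 1)
\end{equation}
with $h = \gcd(r,d)$. Dhillon and Valluri \cite{dv} extended this to orbifold curves and computed the essential
$p$-dimension. Their curves are again smooth and have a rational point.

In this article, $C$ need not have a rational point, and it may be singular. We allow all geometrically integral
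curves of arithmetic genus $g \geq 2$, with no restriction on the singularities, and also all semistable curves
of genus $g \geq 2$. The field $k$ is arbitrary. Our main result, Theorem \ref{thm:main}, says that every
connected component $\calB$ of the stack of rank $r$ bundles has the genericity property, and that
\begin{equation*}
  \ed_k( \calB) = (g-1)r^2 + 1 + \cd( \psi) \qquad\text{and}\qquad \ed_k( \calB; p) = (g-1)r^2 + p^{v_p(h)}.
\end{equation*}
Here $\psi$ is the Brauer class of the generic gerbe, $h$ is its index, and $\cd( \psi)$ is its canonical
dimension. In particular \eqref{eq:bdh} holds with this $h$, and is an equality if $h$ is a prime power.
Some restriction on reducible curves is necessary, because Example \ref{ex:tail} shows that one rational tail
destroys the genericity property.

Without a rational point, $h$ can be larger than $\gcd(r,d)$. For the generic complex curve of genus $g \geq 3$
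we find $h = \gcd( r(2g-2), d + r(1-g))$, so \eqref{eq:bdh} in its original form is false for this curve.
Curves without rational points cannot be avoided if the curve is allowed to vary. Being able to treat them,
we obtain in Corollary \ref{cor:universal} the genericity property for the stack of all pairs $(C, E)$.

We do not determine $\cd( \psi)$ for general $h$. So the sharpness of \eqref{eq:bdh} remains, as in \cite{bdh},
an instance of the formula conjectured by Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite[\S 1]{ckm}.
For an arbitrary curve, we only give divisibility bounds for $h$.

The two hypotheses enter \cite{bdh} at different places. Smoothness is used to count bundles with a nilpotent
endomorphism, in the spirit of Laumon \cite{laumon} and of the ``very good'' property of Beilinson and Drinfeld
\cite{bd}. Over a singular curve, the kernel and the image of an endomorphism need not be locally free.
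Theorem \ref{thm:nil} therefore counts on the normalization, by deformation theory as in \cite{dv}, and
estimates how many conditions each singular point imposes.

The rational point is used in \cite{bdh} to bound the essential dimension of a bundle over its field of moduli
by $r-1$. That bound fails in general. Our substitute is Theorem \ref{thm:twisted}, which descends each bundle
up to a twist. Riemann-Roch limits how much the Brauer classes of different direct summands can differ,
and this lets us merge them into one class at exactly the affordable cost. The device of passing to a
representation of a gerbe is taken from \cite{rv}.

Section \ref{sec:brauer} collects what we need on Brauer classes and subfields. Section \ref{sec:nil} counts
moduli, and Section \ref{sec:twisted} constructs the twisted models. The results on essential dimension
are deduced in Section \ref{sec:main}.

\section{Brauer Classes and Subfields} \label{sec:brauer}
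All fields are extensions of $k$. The \emph{essential dimension} $\ed_k( E)$ of an object $E$ over a field $K$ is
the least transcendence degree over $k$ of a subfield of $K$ to which $E$ descends. For a prime $p$, the number
$\ed_k( E; p)$ is the minimum of $\ed_k( E_{K'})$ over the finite extensions $K'/K$ of degree prime to $p$.
For a stack, one takes the supremum over all objects over fields.

The \emph{canonical dimension} $\cd( \beta)$ of a class $\beta \in \Br( F)$ is the essential dimension over $F$ of
the corresponding $\Gm$-gerbe. In other words, it is the least $c$ such that every splitting field of $\beta$
contains a splitting field of transcendence degree at most $c$ over $F$. The essential $p$-dimension of the gerbe
is denoted by $\cd( \beta; p)$. The following is proved in \cite[\S 1 and Theorem 1.3]{ckm} and
\cite[Theorem 4.3 and Corollary 4.4]{karpenko}.

\begin{theorem}[Colliot-Th\'el\`ene, Karpenko, Merkurjev] \label{thm:cd}
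  If $\beta$ has index $h$, then
  \begin{equation*}
    \cd( \beta; p) = p^{v_p(h)} - 1 \qquad\text{and}\qquad \cd( \beta) \leq \sum_{p|h} (p^{v_p(h)} - 1).
  \end{equation*}
  The inequality is an equality if $h$ is a prime power, and if $h = 6$ in characteristic $0$.
\end{theorem}

\begin{lemma} \label{lem:laurent}
  The number $\cd( \beta)$ does not increase under field extensions of $F$,
  and it does not change under the extension $F \subset F((t))$.
\end{lemma}
\begin{proof}
  Let $X$ be a Severi-Brauer variety with class $\beta$. Then $\cd( \beta)$ is the least dimension of a closed
  subscheme $Y \subseteq X$ with $Y( F(X)) \neq \emptyset$; cf.\ \cite[\S 4]{merkurjev}. Indeed, such a $Y$ has
  a point over each splitting field by the Lang-Nishimura lemma, and conversely one applies the definition to
  the splitting field $F(X)$. The first claim follows by base change of $Y$.

  Given such a subscheme of $X_{F((t))}$, take its closure in $X_{F[[t]]}$. The special fiber $Y$ of the closure
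  has the same dimension. The local ring of $X_{F[[t]]}$ at the generic point of its special fiber is a discrete
  valuation ring with residue field $F(X)$. So $Y( F(X)) \neq \emptyset$ by properness.
\end{proof}

A morphism between $\Gm$-gerbes has \emph{weight one} if it is the identity on $\Gm$.
For the index, the next statement should be compared with \cite[Lemma 2.4]{rv}.

\begin{proposition} \label{prop:specialize}
  Let $\calX$ be a smooth irreducible Artin stack over $k$ whose generic point has trivial automorphism group.
  Let $\calY \to \calX$ be a $\Gm$-gerbe, with class $\psi$ at the generic point. Let $\calS$ be a $\Gm$-gerbe over
  a field $F$, with class $\beta$. If there is a morphism $\calS \to \calY$ of weight one, then
  \begin{equation*}
    \ind \beta \text{ divides } \ind \psi \qquad\text{and}\qquad \cd( \beta) \leq \cd( \psi).
  \end{equation*}
\end{proposition}
\begin{proof}
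  The composition $\calS \to \calX$ factors through a point $x \in \calX( F)$, and $\calS \cong x^* \calY$.
  By \cite[Th\'eor\`eme 6.3]{lm}, $x$ lifts to an $F$-valued point of some scheme $U$ which is smooth over $\calX$.
  Completing $U_F$ at this point, we extend $x$ to a flat morphism
  \begin{equation*}
    \Spec F[[t_1, \ldots, t_n]] \longrightarrow \calX.
  \end{equation*}
  The pullback of $\calY$ has the constant class $\beta$, because a complete local ring and its residue field have
  the same Brauer group. By flatness, the generic point maps to the generic point of $\calX$. Thus $\beta$ and
  $\psi$ become equal over $F((t_1)) \cdots ((t_n))$. This extension of $F$ preserves the index,
  and Lemma \ref{lem:laurent} gives the inequality.
\end{proof}

The following two lemmas will let us descend along finite field extensions.

\begin{lemma} \label{lem:separable}
  Let $K'/K$ be a separable extension of degree $n$. Let $F \subseteq K'$ be a subfield with
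  $\trdeg_k F \leq c$, where $c \geq 2$. Then there are a subfield $K_0 \subseteq K$ with
  $\trdeg_k K_0 \leq nc$ and a separable extension $K_0' \subseteq K'$ of $K_0$ such that
  \begin{equation*}
    F \subseteq K_0' \qquad\text{and}\qquad K_0' \otimes_{K_0} K = K'.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $\Omega$ be a Galois closure of $K'/K$, with group $\Gamma$, and let $\Gamma' \subseteq \Gamma$ correspond
  to $K'$. If $KF = K'$, let $\Omega_0$ be the compositum of the at most $n$ conjugates of $F$. Otherwise $F$ has at
  most $n/2$ conjugates, and we let $\Omega_0$ be generated by them and by the $n$ conjugates of a primitive element
  of $K'/K$. In both cases $\Omega_0$ is $\Gamma$-stable, $\trdeg_k \Omega_0 \leq nc$, and $K \Omega_0 = \Omega$.

  Hence $\Gamma$ acts faithfully on $\Omega_0$. Put $K_0 := \Omega_0^{\Gamma}$ and $K_0' := \Omega_0^{\Gamma'}$.
  The surjection $\Omega_0 \otimes_{K_0} K \to \Omega$ is bijective, since both sides have dimension $|\Gamma|$
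  over $K$. It remains to take invariants under $\Gamma'$.
\end{proof}

\begin{lemma} \label{lem:inseparable}
  Let $F \subseteq K$ be fields of characteristic $p$, and let $L \subseteq \bar K$ be purely inseparable of degree
  $p^a$ over $F$. Let $\alpha \in \Br( L)$ be split by $LK$. Then there are a field $F'$ generated over $F$ by at
  most $a$ elements of $K$, and a class $\beta \in \Br( F')$, such that
  \begin{equation*}
    \beta_K = 0 \qquad\text{and}\qquad \beta_{LF'} = \alpha_{LF'}.
  \end{equation*}
\end{lemma}
\begin{proof}
  We use two classical facts on an extension $M \subseteq M( b^{1/p})$, for which see \cite[\S 9.1]{gs} and
  \cite{hochschild}. The restriction map on Brauer groups is surjective, and its kernel consists of the classes
  $[c, b)$ of cyclic algebras with $c \in M$.

  The case $a = 0$ is trivial. For $a \geq 1$, write $L = L_1( b^{1/p})$ with $F \subseteq L_1$ and $[L:L_1] = p$.
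  Lift $\alpha$ to a class $\alpha_1 \in \Br( L_1)$. Its image in $\Br( L_1 K)$ is split by $LK$, so it equals
  $[c, b)$ for some $c \in L_1 K$. Since $[c, b) = [c^p, b)$ and $L_1 K/K$ is purely inseparable,
  we may take $c \in K$. Put $F_1 := F( c)$. The class
  \begin{equation*}
    \alpha_1 - [c, b) \in \Br( L_1 F_1)
  \end{equation*}
  is split by $L_1 K$, and agrees with $\alpha$ over $L F_1$. As $[L_1 F_1 : F_1] \leq p^{a-1}$,
  the induction hypothesis applies to this class and yields $F'$ and $\beta$.
\end{proof}

\section{Nilpotent Endomorphisms over Singular Curves} \label{sec:nil}
A \emph{curve} is a projective $k$-scheme $C$ of pure dimension one which is geometrically reduced and
geometrically connected. Its \emph{genus} is $g := \dim \rmH^1( C, \calO_C)$.

\begin{definition} \label{def:admissible}
  Let $\tilde C$ be the normalization of $C_{\bar k}$. We call the curve $C$ \emph{admissible} if $g \geq 2$
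  and at least one of the following conditions holds.
  \begin{itemize}
   \item[a)] $C_{\bar k}$ is irreducible.
   \item[b)] $C_{\bar k}$ is semistable: its singularities are nodes, and each rational component of $\tilde C$
    contains at least two points that lie over nodes.
   \item[c)] No component of $\tilde C$ is rational.
  \end{itemize}
\end{definition}

The degree of a vector bundle is the total degree of its pullback to $\tilde C$. For vector bundles $E$ and $E'$
of ranks $r, r'$ and degrees $d, d'$, Riemann-Roch reads
\begin{equation} \label{eq:rr}
  \chi( E, E') := \dim \Hom( E, E') - \dim \Ext^1( E, E') = (1-g) r r' + r d' - r' d.
\end{equation}
As $\Ext^2( E, E) = 0$, the stack $\Bun_{C,r}$ of vector bundles of rank $r$ is smooth of dimension $(g-1)r^2$.

Let $\Nil_{C,r}$ be the stack of pairs $(E, \varphi)$, where $E$ is a vector bundle of rank $r$ and $\varphi$ is an
endomorphism with $\varphi^r = 0$. Let $\Nil_{C,r}^{\circ}$ be the open substack where $\varphi$ does not
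vanish identically on any geometric irreducible component of the curve. To bound their dimensions, we may assume
that $k$ is algebraically closed, and we do so until the end of the proof of Theorem \ref{thm:nil}.

We begin with the contribution of one singular point with $m$ branches. Put
\begin{equation*}
  R := \prod_{y=1}^m k[t]/(t^{\ell}) \qquad\text{with } \ell \geq 2.
\end{equation*}
Let $S \subset R$ be a local subalgebra of codimension $\delta \geq 1$. For each $y$, let
$\frakn_y \subset \Mat_r( k)$ be the space of strictly block upper triangular matrices for some partition of $r$.
Its dimension $n_y$ is either $0$ or at least $r-1$. Put
$\frakn_R := \prod_y \frakn_y \otimes k[t]/(t^{\ell}) \subset \Mat_r( R)$ and
\begin{equation} \label{eq:Q}
  Q := \{ (\xi, \gamma) \in \frakn_R \times \GL_r( R) : \gamma^{-1} \xi \gamma \in \Mat_r( S) \}.
\end{equation}

\begin{lemma} \label{lem:local}
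  Let $c$ be the codimension of $Q$ in the $k$-variety $\frakn_R \times \GL_r( R)$.
  \begin{itemize}
   \item[i)] If $m \geq 2$, then $c \geq \sum_y n_y + (\delta - m + 1) \min_y n_y$.
   \item[ii)] If $m = 1$ and $n_1 > 0$, then $c \geq (r-1) + \delta n_1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $\fraka_0$ be the radical of $R$. Choose a chain of ideals $\fraka_0 \supset \fraka_1 \supset \cdots \supset 0$
  with one-dimensional quotients. Since $\fraka_0$ has codimension $m$ in $R$, and $S \cap \fraka_0$ has
  codimension one in $S$, there are exactly $\delta - m + 1$ indices $i$ with
  $S \cap \fraka_i = S \cap \fraka_{i+1}$. For such an $i$, any $(\xi, \gamma) \in Q$ with
  $\xi \in \Mat_r( \fraka_i)$ has $\xi \in \Mat_r( \fraka_{i+1})$. On the other hand,
  $\frakn_R \cap \Mat_r( \fraka_{i+1})$ has codimension $n_y$ in $\frakn_R \cap \Mat_r( \fraka_i)$ for some $y$.
  The condition defining $Q$ is linear in $\xi$. Hence $Q$ meets each fiber of the reduction map
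  \begin{equation*}
    \frakn_R \times \GL_r( R) \longrightarrow \big( \prod_y \frakn_y \big) \times \GL_r( R), \qquad
    (\xi, \gamma) \longmapsto (\xi \bmod \fraka_0, \gamma)
  \end{equation*}
  in codimension at least $(\delta - m + 1) \min_y n_y$. It remains to show that the image of $Q$ has codimension
  at least $\sum_y n_y$ in case i), and at least $r-1$ in case ii).

  i) Let $\xi_y$ and $\gamma_y$ be the constant terms of $(\xi, \gamma) \in Q$ on the branch $y$. Because $S$ is
  local, $\gamma_y^{-1} \xi_y \gamma_y$ is independent of $y$. It lies in one of the finitely many nilpotent
  conjugacy classes $O$. A theorem of Spaltenstein and Steinberg says that $O$ meets the strictly upper triangular
  matrices in dimension $\frac{1}{2} \dim O$; see \cite[\S 10]{jantzen}. So $\xi_y \in O$ is a condition of
  codimension at least $n_y - \frac{1}{2} \dim O$. Given all $\xi_y$ and $\gamma_1$, each further $\gamma_y$ is
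  confined to a coset of a centralizer, which has codimension $\dim O$. The total codimension is thus at least
  \begin{equation*}
    \sum_y n_y - \tfrac{m}{2} \dim O + (m-1) \dim O \geq \sum_y n_y.
  \end{equation*}

  ii) As $S \neq R$, we have $S \subseteq k + t^2 R$. Write $\xi \equiv \xi_0 + t \xi_1$ and
  $\gamma \equiv (1 + tX) \gamma_0$ modulo $t^2$. If $(\xi, \gamma) \in Q$, then $\xi_1 + [\xi_0, X] = 0$,
  so the diagonal of $[\xi_0, X]$ vanishes.

  Consider the graph on $\{1, \ldots, r\}$ with an edge $\{a, b\}$ for each nonzero entry $(\xi_0)_{ab}$.
  Let $u$ be its number of connected components. The linear map which sends $X$ to the diagonal of $[\xi_0, X]$
  has image spanned by the matrices $e_{aa} - e_{bb}$ for these edges. Hence its rank is $r - u$.
  The graph of a general element of $\frakn_1 \neq 0$ is connected, so at least $u - 1$ coordinates of
  $\xi_0 \in \frakn_1$ vanish. Stratifying $\frakn_1$ by the graph, we obtain codimension at least
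  $(u-1) + (r-u) = r-1$ on each stratum.
\end{proof}

\begin{theorem} \label{thm:nil}
  If the curve $C$ is admissible, then
  \begin{equation*}
    \dim \Nil_{C,r} \leq (g-1)r^2 \qquad\text{and}\qquad \dim \Nil_{C,r}^{\circ} \leq (g-1)r^2 - (r-1).
  \end{equation*}
\end{theorem}
\begin{proof}
  Let $\nu: \tilde C \to C$ be the normalization, with components $\tilde C_j$ of genus $g_j$. Let $Z$ be $\ell$
  times the sum of all points of $\tilde C$ over singular points, where $\ell \geq 2$ is so large that
  $\nu_* \calO( -Z) \subseteq \calO_C$. Let $z_j$ be the degree of $Z$ on $\tilde C_j$. The algebras
  \begin{equation*}
    S := \rmH^0 \big( \calO_C/\nu_* \calO( -Z) \big) \subseteq R := \rmH^0( \calO_Z)
  \end{equation*}
  are products, over the singular points $x$, of pairs $S_x \subset R_x$ as in Lemma \ref{lem:local}.
  Their codimensions $\delta_x$ add up to $\delta := \dim R/S$, and
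  \begin{equation} \label{eq:genus}
    g - 1 = \delta + \sum_j (g_j - 1).
  \end{equation}

  Let $(E, \varphi)$ be a point of $\Nil_{C,r}$. On each $\tilde C_j$, the kernels of the powers of $\nu^* \varphi$
  form a flag of subbundles of $\nu^* E$. We call the collection of their ranks the \emph{type} of $(E, \varphi)$.
  There are finitely many types, and we fix one. It determines a standard flag in $k^r$ for each $j$, and a space
  $\frakn_j$ of strictly block upper triangular matrices, say of dimension $n_j$. These define a subspace
  $\frakn_R \subseteq \Mat_r( R)$ of dimension $\sum_j z_j n_j$.

  Let $\calP$ be the stack that parameterizes the following data:
  \begin{itemize}
   \item a vector bundle $V$ over $\tilde C$, with a flag of subbundles $V_{\bullet}$ of the fixed type,
   \item a trivialization $\tau$ of $V|_Z$ which takes $V_{\bullet}$ to the standard flags, and
   \item an endomorphism $\varphi$ with $\varphi( V_i) \subseteq V_{i-1}$, such that $V_i = \ker( \varphi^i)$
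    at the generic points of the curve.
  \end{itemize}
  The last condition is open. Taking the matrix of $\varphi|_Z$ defines a morphism $\calP \to \frakn_R$.

  We first bound the dimension of its fibers. At a point of $\calP$, let $\frakp \supseteq \frakn$ be the bundles
  of endomorphisms of $V$ that map each $V_i$ to $V_i$, respectively to $V_{i-1}$. Infinitesimal automorphisms
  and first order deformations in the fiber are given by $\bbH^0$ and $\bbH^1$ of the complex
  \begin{equation*}
    \frakp( -Z) \xrightarrow{\ [\,\cdot\,, \varphi]\ } \frakn( -Z)
  \end{equation*}
  placed in degrees $0$ and $1$. At the generic point of $\tilde C_j$, the centralizer of $\varphi$ lies in $\frakp$
  and has dimension $\sum_i (\operatorname{rank} V_i/V_{i-1})^2 = r^2 - 2 n_j$. As $\frakp$ has rank $r^2 - n_j$
  there, the differential is generically surjective. Its cokernel is therefore torsion, and $\bbH^2 = 0$.
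  The bundle $\frakp/\frakn$ is the sum of the endomorphism bundles of the $V_i/V_{i-1}$, so it has degree $0$.
  Consequently each fiber has dimension at most
  \begin{equation} \label{eq:fiber}
    \dim \bbH^1 - \dim \bbH^0 = - \chi \big( (\frakp/\frakn)( -Z) \big) = \sum_j (r^2 - 2 n_j)(g_j - 1 + z_j).
  \end{equation}

  Define $Q \subseteq \frakn_R \times \GL_r( R)$ by \eqref{eq:Q}. Its codimension $c$ is the sum of the local
  codimensions $c_x$, and
  \begin{equation} \label{eq:dimQ}
    \dim Q = \sum_j z_j n_j + r^2 \dim R - c.
  \end{equation}
  Put $\calQ := \calP \times_{\frakn_R} Q$. Given a point of $\calQ$, let $E \subseteq \nu_* V$ consist of the
  sections whose restriction to $Z$ lies in $\tau^{-1}( \gamma S^r)$. It is preserved by $\varphi$. By Milnor
  patching \cite[\S 2]{milnor}, this identifies $\calQ$ with the stack of pairs $(E, \varphi)$ endowed with
  $V_{\bullet}$ and $\tau$ as above for $V = \nu^* E$, and with a trivialization of $E$ over $\Spec S$.
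  So the image of $\calQ \to \Nil_{C,r}$ consists of the points of the fixed type,
  and the fiber over each of them has dimension
  \begin{equation} \label{eq:framings}
    \sum_j z_j (r^2 - n_j) + r^2 \dim S.
  \end{equation}
  We add \eqref{eq:fiber} and \eqref{eq:dimQ}, subtract \eqref{eq:framings}, and use \eqref{eq:genus}.
  It follows that the locus of the fixed type in $\Nil_{C,r}$ has dimension at most
  \begin{equation*}
    (g-1) r^2 - \lambda, \qquad\text{where}\qquad \lambda := c + \sum_j (2 g_j - 2) n_j.
  \end{equation*}

  We must show that $\lambda \geq 0$, and that $\lambda \geq r-1$ if all $n_j$ are positive. Recall that a
  positive $n_j$ is at least $r-1$. We go through the cases in Definition \ref{def:admissible}.

  a) Here $\tilde C = \tilde C_1$. If $n_1 = 0$, then $\lambda = c \geq 0$. Otherwise both parts of Lemma
  \ref{lem:local} give $c_x \geq \delta_x n_1 + r - 1$. If $C$ has $s$ singular points, we get
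  \begin{equation*}
    \lambda \geq (2 g_1 - 2 + \delta) n_1 + s (r-1) = (g_1 + g - 2) n_1 + s (r-1).
  \end{equation*}
  This is at least $r-1$, because $g \geq 2$, and $g_1 = g$ if $s = 0$.

  b) Let $b_j$ be the number of points in $\tilde C_j$ over nodes. Lemma \ref{lem:local} yields
  \begin{equation*}
    \lambda \geq \sum_j (2 g_j - 2 + b_j) n_j.
  \end{equation*}
  The integers $2 g_j - 2 + b_j$ are nonnegative, and their sum is $2g - 2 > 0$.

  c) All summands of $\lambda$ are nonnegative. If $C$ is smooth, we are in case a).
  If $x$ is a singular point and all $n_j$ are positive, then $c_x \geq r-1$ by Lemma \ref{lem:local}.
\end{proof}

Now let $k$ be arbitrary again. A vector bundle $E$ over $C_K$ defines a point of $\Bun_{C,r}$.
Its residue field $k( E) \subseteq K$ is the \emph{field of moduli} of $E$. The closure $\calC$ of this point satisfies
\begin{equation} \label{eq:closure}
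  \dim \calC = \trdeg_k k( E) - \dim_K \End( E).
\end{equation}
We call $E$ \emph{absolutely indecomposable} if $E_{\bar K}$ is indecomposable. The passage from Theorem
\ref{thm:nil} to the next corollary follows \cite[Corollary 6.3]{bdh}.

\begin{corollary} \label{cor:moduli}
  Let $C$ be admissible, and let $E$ be an absolutely indecomposable vector bundle of rank $r$ over $C_K$. Then
  \begin{equation*}
    \trdeg_k k( E) \leq (g-1) r^2 + 1.
  \end{equation*}
  The bound can be lowered by $r-1$ if $E_{\bar K}$ has a nilpotent endomorphism which does not vanish
  identically on any irreducible component of $C_{\bar K}$.
\end{corollary}
\begin{proof}
  The algebra $\End( E_{\bar K})$ is local, so its nilpotent elements form a hyperplane. Up to nilpotents, this
  hyperplane is the fiber of $\Nil_{C,r} \to \Bun_{C,r}$ over the geometric generic point of $\calC$. Hence
  $\dim \Nil_{C,r} \geq \trdeg_k k( E) - 1$ by \eqref{eq:closure}. Under the extra hypothesis,
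  $\Nil_{C,r}^{\circ}$ contains a dense open part of this fiber, and satisfies the same inequality.
\end{proof}

\begin{corollary} \label{cor:generic}
  Let $C$ be admissible. If $E$ defines a generic point of $\Bun_{C,r}$, then
  \begin{equation*}
    \End( E) = K \qquad\text{and}\qquad \trdeg_k k( E) = (g-1) r^2 + 1.
  \end{equation*}
\end{corollary}
\begin{proof}
  Write $E_{\bar K}$ as a sum of indecomposable bundles $E_j$ of rank $r_j$. Each $E_j$ is defined over the
  algebraic closure of $k( E_j)$. So \eqref{eq:closure} and Corollary \ref{cor:moduli} give
  \begin{equation*}
    (g-1) r^2 + \dim \End( E) = \trdeg_k k( E) \leq \sum_j \big( (g-1) r_j^2 + 1 \big) \leq (g-1) r^2 + 1. \qedhere
  \end{equation*}
\end{proof}

\section{Twisted Models for Vector Bundles} \label{sec:twisted}
Throughout this section, $C$ is an admissible curve over $k$. We use the Krull-Schmidt theorem
for vector bundles \cite{atiyah} without further reference.

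\begin{definition}
  A \emph{twisted bundle} over a field $F$ is a pair $(D, W)$, where $D$ is a central simple $F$-algebra and $W$
  is a vector bundle over $C_F$ with a homomorphism of $F$-algebras $D \to \End( W)$. It is a \emph{twisted model}
  for a vector bundle $E$ over $C_K$, where $K \supseteq F$, if $K$ splits $D$ and $W_K \cong E^{\oplus \deg D}$.
\end{definition}

Let $\calS_D$ be the $\Gm$-gerbe over $F$ whose objects over a scheme $T$ are the right
$(D \otimes_F \calO_T)$-modules $P$ that are locally free of rank $\deg D$ over $\calO_T$. Its class is that of
$D$, up to a sign which plays no role here. A twisted bundle $(D, W)$ defines a morphism of weight one
\begin{equation} \label{eq:weight1}
  \calS_D \longrightarrow \Bun_{C,r}, \qquad P \longmapsto P \otimes_D W,
\end{equation}
where $W$ has rank $r \deg D$. Over each splitting field, $W$ is a sum of $\deg D$ copies of $P \otimes_D W$.
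Hence $(D, W)$ is a twisted model for $E$ if and only if $E$ is the image of a point in $\calS_D( K)$.
In this case, $E$ descends to every field between $F$ and $K$ that splits $D$. Therefore
\begin{equation} \label{eq:model}
  \ed_k( E) \leq \trdeg_k F + \cd( D) \quad\text{and}\quad \ed_k( E; p) \leq \trdeg_k F + \cd( D; p).
\end{equation}

Every morphism of weight one from a $\Gm$-gerbe $\calS$ over $F$ to $\Bun_{C,r}$ has the form \eqref{eq:weight1}.
Indeed, let $\mathcal{E}$ be the corresponding bundle over $C \times_k \calS$, and choose a vector bundle $P \neq 0$
of weight one over $\calS$. Then $P^{\vee} \otimes \mathcal{E}$ descends to a bundle $W$ over $C_F$,
on which $D := \End( P^{\vee})$ acts.

\begin{proposition} \label{prop:indecomposable}
  Every absolutely indecomposable vector bundle $E$ of rank $r$ over $C_K$ has a twisted model over a subfield
  of $K$ of transcendence degree at most $(g-1) r^2 + 1$ over $k$.
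\end{proposition}
\begin{proof}
  Put $F := k( E)$. The residue gerbe of $E$ has an object over a finite extension of $F$. By
  \cite[Theorem 5.3]{bdh}, the direct image $W$ of this object over $C_F$ satisfies $W_K \cong E^{\oplus n}$ for
  some $n \geq 1$. This remains true, with another $n$, for any indecomposable summand of $W$.
  So we may assume that $W$ is indecomposable.

  The quotient of $A := \End( W)$ by its radical is then a division algebra $\Delta$. Let $L$ be its center.
  The algebra $A_{\bar K} \cong \Mat_n( \End E_{\bar K})$ has just one simple quotient, namely $\Mat_n( \bar K)$.
  Thus $L/F$ is purely inseparable, and $\Delta$ has degree $n$ over $L$. We regard $L$ as a subfield of $\bar K$.
  The algebra $\Delta \otimes_L LK$ of degree $n$ is a quotient of $A_K$, which contains $\Mat_n( K)$.
  So $LK$ splits $\Delta$.

  Suppose that $e := [L:F] > 1$. We claim that
  \begin{equation} \label{eq:claim}
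    e \leq r \qquad\text{and}\qquad \trdeg_k F \leq (g-1) r^2 + 1 - (r-1).
  \end{equation}
  Let $F_s \subseteq \bar K$ be the separable closure of $F$. Each irreducible component of $C_{F_s}$ is
  geometrically irreducible, and contains a smooth point $x \in C( F_s)$. The only simple quotient of $A_{F_s}$ is
  $\Delta \otimes_F F_s \cong \Mat_n( LF_s)$, where $[LF_s : F_s] = e$. The fiber $W_x$ is a module of dimension
  $nr$ over $A_{F_s}$, and simple modules have dimension $ne$. Hence $e \leq r$, and the image of $A_{F_s}$ in
  $\End( W_x)$ has dimension at least $n^2 e$. Extending scalars to $\bar K$, we see that the image of
  $\End( E_{\bar K})$ in $\End( E_x)$ has dimension at least $e > 1$. So some nilpotent endomorphism of $E_{\bar K}$
  is nonzero at $x$. A general nilpotent endomorphism is then nonzero on all components,
  and Corollary \ref{cor:moduli} proves \eqref{eq:claim}.

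  If $e = 1$, put $F' := F$ and let $\beta$ be the class of $\Delta$. If $e = p^a > 1$, apply Lemma
  \ref{lem:inseparable} to the class of $\Delta$, and note that $a \leq e - 1 \leq r - 1$. By Corollary
  \ref{cor:moduli} and \eqref{eq:claim}, we obtain in both cases a field $F \subseteq F' \subseteq K$ with
  \begin{equation*}
    \trdeg_k F' \leq (g-1) r^2 + 1,
  \end{equation*}
  and a class $\beta \in \Br( F')$ which is split by $K$ and restricts to the class of
  $\Delta' := \Delta \otimes_L LF'$.

  Represent $\beta$ by an algebra $D$ whose degree is a multiple $mn$ of $n$. Then
  $D \otimes_{F'} LF' \cong \Mat_m( \Delta')$. The surjection $\Mat_m( A_{F'}) \to \Mat_m( \Delta')$ has nilpotent
  kernel, and $D$ is a separable $F'$-algebra. By Wedderburn's principal theorem, the embedding of $D$ lifts to
  \begin{equation*}
    D \longrightarrow \Mat_m( A_{F'}) = \End( W_{F'}^{\oplus m}).
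  \end{equation*}
  This makes $(D, W_{F'}^{\oplus m})$ a twisted model for $E$.
\end{proof}

\begin{theorem} \label{thm:twisted}
  Every vector bundle $E$ of rank $r \geq 1$ over $C_K$ has a twisted model over a subfield $F \subseteq K$ with
  \begin{equation*}
    \trdeg_k F \leq (g-1) r^2 + 1.
  \end{equation*}
\end{theorem}
\begin{proof}
  If $K$ is finite, we can take $F = K$. So assume that $K$ is infinite.

  We first decompose $E$. Choose an \'etale $K$-subalgebra $K' = \prod_u K_u'$ of $\End( E)$ of maximal dimension
  $s$, where the $K_u'$ are fields. Then $E$ is the sum of the direct images of vector bundles $E_u$ over
  $C_{K_u'}$. By maximality, $\End( E_u)$ contains no \'etale $K_u'$-subalgebra except $K_u'$. So each of its
  elements has a single eigenvalue in the regular representation. This is a closed condition, and $K$ is infinite,
  so it persists over an algebraic closure. There it excludes nontrivial idempotents.
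  Hence each $E_u$ is absolutely indecomposable.

  Apply Proposition \ref{prop:indecomposable} to each $E_u$, and then Lemma \ref{lem:separable} to the resulting
  subfield of $K_u'$. Let $K_0 \subseteq K$ be the compositum of the subfields of $K$ thus obtained. We get
  separable extensions $\Lambda_u$ of $K_0$ with $\Lambda_u \otimes_{K_0} K = K_u'$, and a twisted model
  $(D_u, W_u)$ for $E_u$ over $\Lambda_u$. Put $D := \prod_u D_u$. Let $W$ be the sum of the direct images of the
  $W_u$ over $C_{K_0}$; the $K_0$-algebra $D$ acts on it. Over a separable closure $\Omega$ of $K_0$, we can write
  \begin{equation*}
    D_{\Omega} = \prod_{i=1}^s \End( U_i) \qquad\text{and}\qquad W_{\Omega} = \bigoplus_{i=1}^s U_i \otimes G_i
  \end{equation*}
  with vector spaces $U_i$ and vector bundles $G_i$. Let $r_i$ be the rank of $G_i$, and
  $\mu_i := \deg( G_i)/r_i$. The Galois orbits on $\{1, \ldots, s\}$ correspond to the indices $u$. The orbit for $u$
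  has $[K_u' : K]$ elements, and its bundles $G_i$ have the rank and the degree of $E_u$. Thus $\sum_i r_i = r$, and
  \begin{equation} \label{eq:K0}
    \trdeg_k K_0 \leq s + (g-1) \sum_i r_i^2.
  \end{equation}

  Next we construct a bimodule. Each finite-dimensional module $N$ over $D \otimes_{K_0} D^{\mathrm{op}}$ satisfies
  \begin{equation*}
    N_{\Omega} \cong \bigoplus_{i,j} \Hom( U_j, U_i)^{\oplus a_{ij}}
  \end{equation*}
  for some multiplicities $a_{ij}$. The simple factors of the semisimple algebra $D \otimes_{K_0} D^{\mathrm{op}}$
  correspond to the Galois orbits of pairs $(i, j)$. Let $\iota_{ij}$ be the index of the factor for $(i, j)$.
  A Galois invariant matrix of integers $a_{ij} \geq 0$ comes from some $N$ if and only if $\iota_{ij}$ divides
  $a_{ij}$ for all $i, j$. Exchanging the two tensor factors is an anti-automorphism, so $\iota_{ij} = \iota_{ji}$.

  The bimodule $\Ext^q( W, W)$ has the multiplicities $\dim \Ext^q( G_j, G_i)$. Therefore $\iota_{ij}$ divides both
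  $\chi( G_j, G_i)$ and $\chi( G_i, G_j)$. By \eqref{eq:rr}, it divides $2(g-1) r_i r_j$, and even $(g-1) r_i r_j$
  if $\mu_i = \mu_j$. Consequently there is a bimodule $N$ with
  \begin{equation*}
    a_{ij} = \begin{cases}
      2(g-1) r_i r_j & \text{if } \mu_i > \mu_j,\\
      (g-1) r_i r_j & \text{if } \mu_i = \mu_j \text{ and } i \neq j,\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation*}
  Note that $a_{ij} + a_{ji} = 2(g-1) r_i r_j > 0$ whenever $i \neq j$.

  Finally we use $N$ to cut the automorphism group down to $\Gm$. Let $\calT$ be the product of the Weil
  restrictions to $K_0$ of the gerbes $\calS_{D_u}$. Its objects are right $D$-modules $P$, and
  \begin{equation} \label{eq:T}
    \calT \longrightarrow \Bun_{C,r}, \qquad P \longmapsto P \otimes_D W
  \end{equation}
  is compatible with scalar automorphisms. By construction, $E$ is the image of a point $P_0 \in \calT( K)$.
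  Let $\calV \to \calT$ be the vector bundle with fibers $\Hom_D( P, P \otimes_D N)$. Over $\Omega$, the stack $\calT$
  is the classifying stack of $\Gm^s$, and $\calV$ is given by the representation in which the character
  $t_i/t_j$ occurs $a_{ij}$ times. The stabilizer of a general vector is the diagonal $\Gm$, as a group scheme.
  So a dense open substack $\calV^{\circ} \subseteq \calV$ is a $\Gm$-gerbe over a $K_0$-variety $M$, with
  \begin{equation} \label{eq:M}
    \dim M = \sum_{i,j} a_{ij} - s + 1 = (g-1) \sum_{i \neq j} r_i r_j - s + 1.
  \end{equation}

  The fiber of $\calV$ over $P_0$ is a vector space over the infinite field $K$, so $P_0$ lifts to a point in
  $\calV^{\circ}( K)$. Let $F \subseteq K$ be the residue field of its image in $M$, and let $\calS$ be the fiber of
  $\calV^{\circ}$ over $\Spec F$. Then \eqref{eq:T} induces a morphism $\calS \to \Bun_{C,r}$ of weight one which
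  sends a $K$-valued point to $E$. This is a twisted model for $E$ over $F$.
  Adding \eqref{eq:K0} and \eqref{eq:M}, we find
  \begin{equation*}
    \trdeg_k F \leq (g-1) \Big( \sum_i r_i \Big)^2 + 1 = (g-1) r^2 + 1. \qedhere
  \end{equation*}
\end{proof}

\section{Essential Dimension of the Moduli Stacks} \label{sec:main}
Let $C$ be an admissible curve of genus $g$ over $k$. Let $\calB$ be a connected component of $\Bun_{C,r}$,
and let $d$ be the degree of the bundles in it. Being smooth, $\calB$ is irreducible.
If $C$ is geometrically integral, then $\calB$ is the whole stack $\Bun_{C,r,d}$ of bundles of rank $r$
and degree $d$. Indeed, over $\bar k$, patching shows that this stack is smooth with connected
nonempty fibers over the irreducible stack $\Bun_{\tilde C,r,d}$.

Let $\calG$ be the residue gerbe at the generic point of $\calB$. By Corollary \ref{cor:generic}, it is a
$\Gm$-gerbe over a field of transcendence degree $(g-1) r^2 + 1$. We write
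\begin{equation*}
  \psi \text{ for its Brauer class,} \qquad\text{and}\qquad h := \ind \psi.
\end{equation*}
The stack $\calB$ is a $\Gm$-gerbe over its rigidification \cite[\S 5]{acv}, and the latter satisfies the
hypotheses of Proposition \ref{prop:specialize}. Hence each twisted bundle $(D, W)$ for which
\eqref{eq:weight1} lands in $\calB$ satisfies
\begin{equation} \label{eq:special}
  \ind D \text{ divides } h \qquad\text{and}\qquad \cd( D) \leq \cd( \psi).
\end{equation}

\begin{proposition} \label{prop:index}
  Let $I$ be the greatest common divisor of the degrees of all closed points of $C$.
  \begin{itemize}
   \item[i)] The index $h$ divides $\gcd( rI, d + r(1-g))$.
   \item[ii)] Suppose that $C$ is geometrically integral, and write $h = h( r, d)$. If $m := \gcd( r, d)$,
    then $m \cdot h( r/m, d/m)$ divides $h( r, d)$.
   \item[iii)] If $C$ is geometrically integral and $I = 1$, then $h = \gcd( r, d)$.
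  \end{itemize}
\end{proposition}
\begin{proof}
  i) Let $(D, W)$ be a twisted bundle that defines $\calG \to \calB$. The dimension of every $D$-module is
  divisible by $h \deg D$. The restriction of $W$ to a closed point of degree $e$ on $C$ is a $D$-module of
  dimension $er \deg D$. The dimensions of the $D$-modules $\rmH^0( W)$ and $\rmH^1( W)$
  differ by $(d + r(1-g)) \deg D$.

  ii) Let $(D_0, W_0)$ over $F_0$ define the generic gerbe of $\Bun_{C, r/m, d/m}$, with $D_0$ a division algebra.
  Let $\sigma$ permute the variables of $F_1 := F_0( x_1, \ldots, x_m)$ cyclically. Let $D_1$ be the division
  ring of fractions of the twisted polynomial ring $F_1[z; \sigma]$. It has degree $m$ over its center
  $F := F_1^{\sigma}( z^m)$. The $F$-algebra $D_0 \otimes_{F_0} D_1$ is a central localization of the domain
  $(D_0 \otimes_{F_0} F_1)[z; \sigma]$, so it is a division algebra of degree $m \cdot h( r/m, d/m)$. It acts on
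  $W_0 \otimes_{F_0} D_1$, and the resulting morphism \eqref{eq:weight1} lands in $\Bun_{C,r,d}$.
  Now apply \eqref{eq:special}.

  iii) This follows from i) and ii).
\end{proof}

\begin{theorem} \label{thm:main}
  Let $C$ be an admissible curve over any field $k$, for example a geometrically integral or semistable
  curve of genus $g \geq 2$. Then every connected component $\calB$ of $\Bun_{C,r}$ satisfies
  \begin{align*}
    \ed_k( \calB) = \ed_k( \calG) & = (g-1) r^2 + 1 + \cd( \psi)\\
      & \leq (g-1) r^2 + 1 + \sum_{p|h} (p^{v_p(h)} - 1).
  \end{align*}
  Equality holds if $h$ is a prime power, and if $h = 6$ in characteristic $0$. For every prime $p$, we have
  \begin{equation*}
    \ed_k( \calB; p) = \ed_k( \calG; p) = (g-1) r^2 + p^{v_p(h)}.
  \end{equation*}
\end{theorem}
\begin{proof}
  The fields of definition of an object in $\calG( K)$ are exactly the subfields of $K$ that contain the residue
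  field of $\calG$ and split $\psi$. So Corollary \ref{cor:generic} gives
  \begin{equation*}
    \ed_k( \calB) \geq \ed_k( \calG) = (g-1) r^2 + 1 + \cd( \psi).
  \end{equation*}
  Conversely, let $E$ be any object of $\calB$ over a field. Choose a twisted model $(D, W)$ for $E$ as in
  Theorem \ref{thm:twisted}. Then \eqref{eq:model} and \eqref{eq:special} show
  \begin{equation*}
    \ed_k( E) \leq (g-1) r^2 + 1 + \cd( D) \leq (g-1) r^2 + 1 + \cd( \psi).
  \end{equation*}
  The same two steps apply at a prime $p$, since $\cd( D; p) \leq \cd( \psi; p) = p^{v_p(h)} - 1$ by
  \eqref{eq:special} and Theorem \ref{thm:cd}. That theorem also gives the remaining assertions.
\end{proof}

The genericity property fails in genus one, by \cite[Proposition 7.2]{bdh}.
It also fails for nodal curves of genus $g \geq 2$ if one drops semistability.

\begin{example} \label{ex:tail}
  Let $k$ be algebraically closed. Let $C$ be obtained from a smooth curve $C_0$ of genus $g \geq 2$ by attaching
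  $\bbP^1$ at one node $x$. Let $\calB$ be the component of bundles of rank $r \geq 3$ with degree $d$ on $C_0$
  and degree $0$ on $\bbP^1$. A generic such bundle is trivial on $\bbP^1$, hence a pullback from $C_0$.
  So $\ed_k( \calG) \leq (g-1) r^2 + 1 + (r-1)$ by \eqref{eq:bdh}.

  Now consider bundles $E$ in $\calB$ whose restriction to $\bbP^1$ is a sum of line bundles of distinct degrees.
  The Harder-Narasimhan filtration of this restriction defines a complete flag in $E_x$. The pair consisting of
  $E|_{C_0}$ and this flag descends to every field of definition of $E$, and all such pairs arise in this way.
  Taking a generic pair, we get
  \begin{equation*}
    \ed_k( \calB) \geq (g-1) r^2 + 1 + \tfrac{1}{2} r(r-1) > \ed_k( \calG).
  \end{equation*}
\end{example}

We conclude by letting the curve vary. Let $\Bun_{g,r,d}$ be the stack over $\bbC$ of pairs $(C, E)$, where $C$ is
a smooth curve of genus $g \geq 3$ and $E$ is a vector bundle of rank $r$ and degree $d$ over it.
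This stack is smooth and irreducible \cite[\S 2.1]{fp}. The generic curve $C_{\eta}$ of genus $g$ has no
nontrivial automorphisms, and is defined over the function field $k_{\eta}$ of the moduli space of curves.
The stacks $\Bun_{g,r,d}$ and $\Bun_{C_{\eta},r,d}$ have the same generic gerbe $\calG_{\eta}$.
Let $\psi_{\eta}$ be its class.

Fringuelli and Pirisi \cite[\S\S 2.2, 2.3]{fp} show that the class of the universal gerbe over the smooth locus of
the coarse moduli space has order
\begin{equation} \label{eq:period}
  \gcd \big( d + r(1-g),\ r(d+1-g),\ r(2g-2) \big).
\end{equation}
This is also the order of $\psi_{\eta}$, because the Brauer group of a smooth variety embeds into that of its
function field. For the index in rank one, compare \cite{ma}.

\begin{corollary} \label{cor:universal}
  For $g \geq 3$, the class $\psi_{\eta}$ has index $h = \gcd( r(2g-2), d + r(1-g))$, and
  \begin{align*}
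    \ed_{\bbC}( \Bun_{g,r,d}) = \ed_{\bbC}( \calG_{\eta}) & = (g-1)(r^2 + 3) + 1 + \cd( \psi_{\eta}),\\
    \ed_{\bbC}( \Bun_{g,r,d}; p) & = (g-1)(r^2 + 3) + p^{v_p(h)}.
  \end{align*}
  In particular, $\ed_{\bbC}( \Bun_{g,r,d}) = (g-1)(r^2 + 3) + h$ if $h$ is a prime power.
\end{corollary}
\begin{proof}
  The canonical divisor of $C_{\eta}$ has degree $2g-2$, so $\ind \psi_{\eta}$ divides $h$ by Proposition
  \ref{prop:index}.i. Part ii of that proposition reduces the converse to the case $\gcd( r, d) = 1$.
  Then $\chi := d + r(1-g)$ is prime to $r$, so $h = \gcd( 2g-2, \chi)$. This number divides
  \begin{equation*}
    r \chi + r(r-1)(g-1) = r(d+1-g).
  \end{equation*}
  Hence the order \eqref{eq:period} equals $h$, and it divides the index.

  The residue field of $\calG_{\eta}$ has transcendence degree $(3g-3) + (g-1) r^2 + 1$ over $\bbC$.
  This gives the lower bounds, as in Theorem \ref{thm:main}. Now let $(C, E)$ be any pair over a field $K$.
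  By \cite[Theorem 1.2]{brv}, the curve $C$ descends to a subfield $k \subseteq K$ with
  $\trdeg_{\bbC} k \leq 3g-3$. Theorem \ref{thm:twisted} over this base field provides a twisted model $(D, W)$
  for $E$ over a field of transcendence degree at most $(g-1)(r^2 + 3) + 1$ over $\bbC$. Proposition
  \ref{prop:specialize}, applied to $\Bun_{g,r,d}$ over its rigidification, shows that $\ind D$ divides $h$ and
  $\cd( D) \leq \cd( \psi_{\eta})$. We conclude by \eqref{eq:model} and Theorem \ref{thm:cd}.
\end{proof}

\begin{example}
  Let $r$ and $g - 1 \geq 2$ be powers of $2$, and let $d = r(g-1)$. Then $h = r(2g-2)$ for the generic curve,
  and Theorem \ref{thm:main} gives
  \begin{equation*}
    \ed_{k_{\eta}}( \Bun_{C_{\eta},r,d}) = (g-1) r^2 + (2g-2) r.
  \end{equation*}
  For a geometrically integral curve with a rational point, the value is $(g-1) r^2 + r$.
\end{example}

\end{document}
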